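\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dH}{\dot{\mathrm{H}}}
\newcommand{\dB}{\dot{\mathrm{B}}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\D}{\dot{\Delta}}
\newcommand{\dS}{\dot{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{On the exact range of interpolation for homogeneous Sobolev and Besov spaces on the whole and the half space}
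\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the homogeneous Sobolev and Besov spaces realized in $\cS'_h(\R^n)$, which are not complete at high regularity. For finite integrability exponents, we find all couples that satisfy the expected complex interpolation identity. For two distinct Sobolev spaces $\dH^{s_0,p_0}$ and $\dH^{s_1,p_1}$, it holds if and only if either $s_0p_0\leqslant n$ and $s_1p_1\leqslant n$ with at least one strict inequality, or $s_0p_0=s_1p_1>n$.

The same criterion holds on the half-space and on special Lipschitz domains, where the real interpolation identities are obtained for all regularities. This relies on a single extension operator of Rychkov type, bounded on the whole homogeneous scale. We also show that no operator with the continuity properties of Rychkov's can preserve all of $\cS'_h$.
\end{abstract}

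\tableofcontents

\section{Introduction}

\subsection{Motivations and main results}

In non-linear and boundary value problems, one needs homogeneous function spaces whose elements are distributions rather than classes modulo polynomials. Bahouri, Chemin and Danchin \cite{BCD11} obtain such spaces by working inside
\[
\cS'_h(\R^n)=\big\{u\in\cS'(\R^n)\ \big|\ \|\dS_ju\|_{\rL^\infty}\to0\text{ as }j\to-\infty\big\},
\]
where $\dS_j$ is a smooth cut-off to the frequencies $|\xi|\lesssim2^j$. The resulting space $\dB^s_{p,q}(\R^n)$ is complete exactly when
\begin{equation}\tag{$\mathcal{C}_{s,p,q}$}\label{C}
s<\frac np,\qquad\text{or}\qquad s=\frac np\ \text{ and }\ q=1 .
\end{equation}
The same holds for $\dH^{s,p}(\R^n)$ with $q=p$. See Cobb \cite{Cob22} for a comparison of the possible definitions of $\cS'_h$.

The interpolation theory of these spaces is due to Gaudin. His theorem \cite[Theorem~2.6]{Gau24} gives the real interpolation identities when one endpoint is complete, and the complex ones when both are. He transfers them to $\R^n_+$ for regularities above $-1+1/p$. In \cite{Gau23}, he removes the completeness assumption for the real method, and treats endpoint exponents and special Lipschitz domains; see also Breit and Gaudin \cite{BG25}. Two restrictions remain.
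\begin{itemize}
\item The complex identity is known only for complete endpoints, although Calder\'on's definition makes sense for normed spaces.
\item The extension operators of \cite{Gau24,Gau23} require $s>-1+1/p$ and depend on the range of $s$. Gaudin asks in \cite[Section~4.3]{Gau24} for an operator similar to Rychkov's \cite{Ryc99} that preserves $\cS'_h$ and satisfies homogeneous estimates.
\end{itemize}
The universal extension theorems of \cite{Ryc99} and of Lu and Yao \cite{LY22} concern inhomogeneous spaces. The homogeneous spaces on special Lipschitz domains in \cite{CMT13} are taken modulo polynomials.

Our \textbf{first result} gives the exact range of the complex identity. A Besov space $\dB^s_{p,q}$ is assigned the triple $(s,p,q)$, and \emph{a Sobolev space $\dH^{s,p}$ is assigned the triple $(s,p,p)$}. Sobolev spaces are always taken with $1<p<\infty$. A special Lipschitz domain $\Omega$ is the region above the graph of a Lipschitz function on $\R^{n-1}$, $n\geqslant2$. For a space $X$ on $\R^n$, we write $X(\Omega)$ for the space of restrictions with the quotient norm, and $\widetilde X(\Omega)$ for the subspace of elements of $X$ supported in $\overline\Omega$. The latter is denoted by $\mathrm{X}_0(\Omega)$ in \cite{Gau24}.

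\begin{theorem}\label{thm:complex}
Let $X_0,X_1$ be two homogeneous Sobolev spaces, or two homogeneous Besov spaces, on $\R^n$, with distinct triples $(s_\nu,p_\nu,q_\nu)\in\R\times[1,\infty)\times[1,\infty]$. Let $\theta\in(0,1)$, and let $X_\theta$ be the space of the same kind with triple $(s,p,q)$ given by
\[
\Big(s,\frac1p,\frac1q\Big)=(1-\theta)\Big(s_0,\frac1{p_0},\frac1{q_0}\Big)+\theta\Big(s_1,\frac1{p_1},\frac1{q_1}\Big).
\]
Assume $q<\infty$. Then $[X_0,X_1]_\theta$ is a dense subspace of $X_\theta$, on which the two norms are equivalent. One has $[X_0,X_1]_\theta=X_\theta$ if and only if one of the following conditions holds:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $s_0\leqslant n/p_0$, $s_1\leqslant n/p_1$, and \eqref{C} is satisfied;
\item $s_0p_0=s_1p_1>n$ and $p_0/q_0=p_1/q_1$.
\end{enumerate}
For every special Lipschitz domain $\Omega$, the same statements hold for the spaces $X_\nu(\Omega)$ and for the spaces $\widetilde X_\nu(\Omega)$.
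\end{theorem}

Completeness of the endpoints is therefore not necessary, but it cannot simply be dropped. For instance:
\begin{itemize}
\item $[\rL^2,\dH^{n/2,2}]_\theta=\dH^{\theta n/2,2}$;
\item $[\rL^2,\dH^{\alpha,2}]_\theta\neq\dH^{\theta\alpha,2}$ for every $\alpha>n/2$, however small $\theta$ is;
\item the couple $(\dH^{2,r},\dH^{1,2r})$ satisfies the identity for every $r\in(1,\infty)$ other than $r=n/2$.
\end{itemize}
The positive part comes from two identities for Banach couples of the form $X\cap\rC^0_0$, Propositions~\ref{prop:crit} and~\ref{prop:super}, which may be of independent interest.

Our \textbf{second result} removes the restriction on the regularity. Let $\cB'_h(\R^n)$ be the set of those $u\in\cS'_h(\R^n)$ for which there is $N$ with $\|\dS_ju\|_{\rL^\infty}\lesssim2^{jN}$ for $j\geqslant0$. By Bernstein's inequality, it contains every homogeneous Sobolev and Besov space. Let $\cB'_h(\Omega)$ be the space of its restrictions to $\Omega$.

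\begin{theorem}\label{thm:ext}
Let $\Omega$ be a special Lipschitz domain.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a linear extension operator $\cE:\cB'_h(\Omega)\to\cB'_h(\R^n)$ that is bounded from $X(\Omega)$ to $X$ for all $X=\dH^{s,p}$, $1<p<\infty$, and all $X=\dB^s_{p,q}$, $1\leqslant p,q\leqslant\infty$, with $s\in\R$. Moreover, $\|\cE u\|_{\rL^\infty(\R^n)}\lesssim\|u\|_{\rL^\infty(\Omega)}$.
\item Let $s_0\neq s_1$ be real, $p,q,q_0,q_1\in[1,\infty]$, $\theta\in(0,1)$ and $s=(1-\theta)s_0+\theta s_1$. If $X_\nu\in\{\dH^{s_\nu,p},\dB^{s_\nu}_{p,q_\nu}\}$ and $X=\dB^s_{p,q}$, then
\[
(X_0(\Omega),X_1(\Omega))_{\theta,q}=X(\Omega),\qquad(\widetilde X_0(\Omega),\widetilde X_1(\Omega))_{\theta,q}=\widetilde X(\Omega).
\]
\end{enumerate}
\end{theorem}

Thus Gaudin's question has a positive answer on all the spaces of the theory. Proposition~\ref{prop:nogo} shows that on the whole of $\cS'_h$ the answer is negative for operators that are continuous on $\cS'$.

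\subsection{Notation and usual tools}

\subsubsection*{Function spaces}

Fix a radial $\phi\in\rC_c^\infty(B(0,4/3))$ equal to $1$ on $B(0,3/4)$. Set $\dS_j=\phi(2^{-j}D)$, $\D_j=\dS_{j+1}-\dS_j$ and $\widetilde\Delta_j=\D_{j-1}+\D_j+\D_{j+1}$. For a sequence of functions $w=(w_j)_{j\in\mathbb Z}$, put
\[
\|w\|_{\XX}=\big\|(2^{js}w_j)\big\|_{\ell^q(\rL^p)}\ \text{ if }X=\dB^s_{p,q},\qquad
\|w\|_{\XX}=\big\|(2^{js}w_j)\big\|_{\rL^p(\ell^2)}\ \text{ if }X=\dH^{s,p}.
\]
Up to equivalence of norms, $X$ is the space of $u\in\cS'_h$ with $\|u\|_X:=\|(\D_ju)\|_{\XX}<\infty$. The space $\cS_0$ of Schwartz functions whose spectrum avoids the origin is dense in $X$ if $p,q<\infty$. For these facts, see \cite[Section~2.1]{Gau24}.

We write $\sigma=s-n/p$ and $\sigma_\nu=s_\nu-n/p_\nu$. With our convention on $q$,
\begin{equation}\label{eq:JF}
\dB^{\sigma+n}_{1,q}\hookrightarrow X\hookrightarrow\dB^{\sigma}_{\infty,q}.
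\end{equation}
For Besov spaces this is Bernstein's inequality. For Sobolev spaces these are the embeddings of Jawerth and Franke \cite{Jaw77,Fra86}, each the dual of the other.

Let $\rC^0_0\subset\cS'_h$ be the space of continuous functions vanishing at infinity. By Fatou's lemma, $Y:=X\cap\rC^0_0$ is a Banach space for the norm $\|u\|_X+\|u\|_{\rL^\infty}$. If $p<\infty$ and $\sigma>0$, then $X=Y$ as sets, because $\D_ju\in\rC^0_0$ and $\sum_j\D_ju$ converges uniformly for $u\in X$.

We use Peetre's maximal function $u^*_{j,a}(x)=\sup_y(1+2^j|x-y|)^{-a}|\D_ju(y)|$, $a>0$. With $\mathcal M$ the Hardy--Littlewood maximal operator, it satisfies
\begin{equation}\label{eq:Peetre}
u^*_{j,a}\lesssim\big(\mathcal M|\D_ju|^{n/a}\big)^{a/n},\qquad
2^{-j|\alpha|}|\partial^\alpha\D_ju(y)|\lesssim(1+2^j|x-y|)^a\,u^*_{j,a}(x);
\end{equation}
see \cite[Sections~1.3--1.4]{Tri83}. We abbreviate $u_j^*=u^*_{j,n+1}$. By the maximal inequalities of Hardy--Littlewood and Fefferman--Stein,
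\begin{equation}\label{eq:Peetre2}
\|(u_j^*)\|_{\XX}\lesssim\|u\|_X .
\end{equation}

\subsubsection*{Interpolation of normed spaces}

For a couple of normed spaces, $\rF(X_0,X_1)$ is the space of bounded continuous functions $f$ from the strip $0\leqslant\operatorname{Re}z\leqslant1$ to $X_0+X_1$ that are holomorphic in its interior, and such that $t\mapsto f(\nu+it)$ is bounded and continuous in $X_\nu$ for $\nu=0,1$. Its norm is $\max_\nu\sup_t\|f(\nu+it)\|_{X_\nu}$. The space $[X_0,X_1]_\theta$ is the set of values $f(\theta)$, with the quotient norm.

Holomorphy is meant in the weakest sense, as a map into the completion of $X_0+X_1$. The criterion of Theorem~\ref{thm:complex} does not depend on this choice: under (I) or (II), the functions we obtain are holomorphic with values in a Banach space continuously embedded in $X_0+X_1$. A linear map bounded at both endpoints is bounded on the real and complex interpolation spaces, whether or not the spaces are complete.

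We need two results on Banach spaces $A_k$ embedded in a common Hausdorff topological vector space. Let $0<\theta<\tau<\tau'<1$.
\begin{itemize}
\item \emph{Reiteration} \cite{Cal64,Cwi78}: $[A_1,[A_1,A_4]_\tau]_{\theta/\tau}=[A_1,A_4]_\theta$.
\item \emph{Wolff's theorem} \cite{Wol82}: suppose that $A_1\cap A_4$ is a dense subspace of $A_2$ and of $A_3$, that $A_2=[A_1,A_3]_{\tau/\tau'}$, and that $A_3=[A_2,A_4]_{(\tau'-\tau)/(1-\tau)}$. Then $A_2=[A_1,A_4]_\tau$.
\end{itemize}

\section{Complex interpolation on the whole space}

Throughout this section, $X_0,X_1,X_\theta$ are as in Theorem~\ref{thm:complex}.

\subsection{Comparison of norms, atoms and factorization}

\begin{lemma}\label{lem:dense}
The space $[X_0,X_1]_\theta$ is a dense subspace of $X_\theta$, with an equivalent norm. In particular, $[X_0,X_1]_\theta=X_\theta$ if $X_0$ and $X_1$ are complete.
\end{lemma}

\begin{proof}
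Since $q<\infty$, one has $[\XX_0,\XX_1]_\theta=\XX_\theta$, see \cite[Section~1.18]{Tri78}. Interpolating the map $u\mapsto(\D_ju)$, and using $X_0+X_1\subset\cS'_h$, we get $[X_0,X_1]_\theta\hookrightarrow X_\theta$.

The maps $w\mapsto\sum_{j\geqslant J}\widetilde\Delta_jw_j$ are bounded from $\XX_\nu$ to $X_\nu$, uniformly in $J$. Their values lie in $\cS'_h$ because their spectrum avoids the origin. Interpolating, and taking $w=(\D_ju)$, we get
\begin{equation}\label{eq:trunc}
\|u-\dS_Ju\|_{[X_0,X_1]_\theta}\lesssim\|u\|_{X_\theta},\qquad u\in X_\theta .
\end{equation}
As $\dS_Ju\to0$ in $X_\theta$ when $J\to-\infty$, the density follows.

Now let $u=f(\theta)$ with $f\in\rF(X_0,X_1)$. By symmetry, assume $q_0<\infty$. After multiplying $f$ by $e^{(z-\theta)^2}$, the set $f(i\R)$ is totally bounded in $X_0$. The operators $\dS_J$ are uniformly bounded on $X_0$ and $X_1$, and tend strongly to $0$ on $X_0$. Hence
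\[
\|\dS_Ju\|_{[X_0,X_1]_\theta}\leqslant\sup_t\|\dS_Jf(it)\|_{X_0}^{1-\theta}\,\sup_t\|\dS_Jf(1+it)\|_{X_1}^{\theta}\xrightarrow[J\to-\infty]{}0 .
\]
With \eqref{eq:trunc}, this gives the equivalence of norms. For complete endpoints, $[X_0,X_1]_\theta$ is complete, hence closed in $X_\theta$.
\end{proof}

Fix an integer $M>\max(n,s_0,s_1)$. For a smooth function $g$, set
\[
[g]_j(x)=\max_{|\alpha|\leqslant M}2^{-j|\alpha|}|\partial^\alpha g(x)| .
\]
Let $X$ have regularity $s\in(0,M)$ and $p<\infty$. Then every finite sum satisfies
\begin{equation}\label{eq:synth}
\Big\|\sum_jg_j\Big\|_X\lesssim\big\|([g_j]_j)_j\big\|_{\XX}.
\end{equation}
Indeed, let $\kappa_k(x)=2^{kn}(1+2^k|x|)^{-n-1}$. Integrating by parts $M$ times when $k>j$, we get
\[
2^{ks}|\D_kg_j|\lesssim\min\big(2^{(k-j)s},2^{-(k-j)(M-s)}\big)\ \kappa_k*\big(2^{js}[g_j]_j\big),
\]
and we conclude by the Young or the Fefferman--Stein inequality.

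Let $\cD_j$ be the set of half-open dyadic cubes of side $2^{-j}$. An \emph{atom} for $Q\in\cD_j$ is a smooth function $a_Q$ supported in $3Q$ with $[a_Q]_j\leqslant1$. For a family of numbers $\lambda_Q\geqslant0$, set
\[
\lambda_{(j)}=\sum_{Q\in\cD_j}\lambda_Q\one_Q,\qquad\|\lambda\|_{\XX}=\|(\lambda_{(j)})_j\|_{\XX}.
\]
Replacing $\one_Q$ by $\one_{5Q}$ gives an equivalent norm, since $\sum_{Q\in\cD_j}\lambda_Q\one_{5Q}\lesssim\kappa_j*\lambda_{(j)}$.

Fix smooth partitions of unity $(\omega_Q)_{Q\in\cD_j}$ with $\omega_Q\geqslant0$ supported in $3Q$ and $[\omega_Q]_j\lesssim1$. Any sequence of smooth functions $g_j$ splits into atoms through
\begin{equation}\label{eq:split}
\lambda_Qa_Q=\omega_Qg_j,\qquad\lambda_Q=\sup\,[\omega_Qg_j]_j\lesssim\sup_{3Q}\,[g_j]_j,\qquad Q\in\cD_j .
\end{equation}
Cubes with $\lambda_Q=0$ are omitted. For $g_j=\D_ju$, \eqref{eq:Peetre} gives $\lambda_{(j)}\lesssim u_j^*$, hence $\|\lambda\|_{\XX}\lesssim\|u\|_X$.

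The first assertion of the next lemma is classical, see \cite[Section~8]{FJ90}. To obtain the second, we use partial square functions, as in martingale theory \cite{Gar73}.

\begin{lemma}\label{lem:fact}
Let $\lambda$ be supported in finitely many generations $\cD_j$, with $\|\lambda\|_{\XX_\theta}\leqslant1$. There are families $\lambda^0,\lambda^1$ with the same support as $\lambda$ such that
\[
\lambda_Q=(\lambda^0_Q)^{1-\theta}(\lambda^1_Q)^\theta,\qquad\|\lambda^\nu\|_{\XX_\nu}\lesssim1 .
\]
If \textup{(II)} holds and $\sup_Q\lambda_Q\leqslant1$, then also $\lambda^\nu_Q\lesssim(\lambda_Q)^\eta$, where $\eta=\min(p/p_0,p/p_1)\leqslant1$.
\end{lemma}

\begin{proof}
Put $\mu_Q=2^{js}\lambda_Q$ for $Q\in\cD_j$. For Besov spaces, set $m_j=2^{js}\|\lambda_{(j)}\|_{\rL^p}$ and
\[
2^{js_\nu}\lambda^\nu_Q=\mu_Q^{p/p_\nu}\,m_j^{q/q_\nu-p/p_\nu}.
\]
Then $2^{js_\nu}\|\lambda^\nu_{(j)}\|_{\rL^{p_\nu}}=m_j^{q/q_\nu}$ whenever $m_j\neq0$, which gives the norm bound. Under (II), the formula reduces to $\lambda^\nu_Q=(\lambda_Q)^{p/p_\nu}$.

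For Sobolev spaces, set $m_Q=(\sum_{Q'\supseteq Q}\mu_{Q'}^2)^{1/2}$ and
\[
2^{js_\nu}\lambda^\nu_Q=\mu_Q\,m_Q^{p/p_\nu-1}.
\]
For $\gamma>0$ and $b_k>0$, one has $\sum_kb_k(\sum_{l\leqslant k}b_l)^{\gamma-1}\leqslant\max(1,1/\gamma)(\sum_kb_k)^\gamma$. Hence
\[
\sum_{Q\ni x}\mu_Q^2\,m_Q^{2(p/p_\nu-1)}\lesssim\Big(\sum_{Q\ni x}\mu_Q^2\Big)^{p/p_\nu},
\]
which gives the norm bound. Under (II), $\lambda_Q^\nu=\lambda_Q(2^{-js}m_Q)^{p/p_\nu-1}$, and $\lambda_Q\leqslant2^{-js}m_Q\lesssim1$ because $s>0$. The last assertion follows.
\end{proof}

\subsection{One critical endpoint}

On the critical side of the strip, the usual holomorphic family may be unbounded, because infinitely many scales add up at the same point. We damp each scale by the exponential of the finer ones. This device comes from Jones's solution of the $\bar\partial$-equation \cite{Jon83}, and is related to the approximation lemma of Bourgain and Brezis \cite{BB07}. To make its cost on the other side of the strip acceptable, we let only the few large coefficients take part in the damping.

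\begin{proposition}\label{prop:crit}
If $\sigma_0<0=\sigma_1$, then $[X_0,X_1\cap\rC^0_0]_\theta=X_\theta$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dense}, it suffices to prove $X_\theta\hookrightarrow[X_0,Y_1]_\theta$. In Steps 1 to 3 we assume $s_0>0$, so that $\delta:=-\sigma_0\in(0,n)$.

\textbf{Step 1: The holomorphic family.} It is enough to prove
\begin{equation}\label{eq:goal}
\Big\|\sum_Q\lambda_Qa_Q\Big\|_{[X_0,Y_1]_\theta}\lesssim\|\lambda\|_{\XX_\theta}
\end{equation}
for finite sums of atoms. Indeed, let $u\in X_\theta$ and apply \eqref{eq:split} to $g_j=\D_ju$. Since $p,q<\infty$, \eqref{eq:goal} shows that $\sum\lambda_Qa_Q$ converges unconditionally in the Banach space $[X_0,Y_1]_\theta\hookrightarrow\cS'$, and its sum is $u$.

Consider a finite sum $u=\sum\lambda_Qa_Q$. By Lemma~\ref{lem:fact} and homogeneity, we may assume $\lambda=(\lambda^0)^{1-\theta}(\lambda^1)^\theta$ with $\|\lambda^\nu\|_{\XX_\nu}\leqslant1$, and we must show $\|u\|_{[X_0,Y_1]_\theta}\lesssim1$. Since $\sigma_1=0$, we have $\sum_{Q\in\cD_k}(\lambda^1_Q)^{p_1}\leqslant1$ for each $k$. Let $\varepsilon=\delta/(4p_1)$. For $j<k$, it follows that
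\begin{equation}\label{eq:count}
\mathcal A_{j,k}:=\{Q\in\cD_k\mid\lambda^1_Q>2^{-\varepsilon(k-j)}\}\quad\text{satisfies}\quad\#\mathcal A_{j,k}\leqslant2^{\delta(k-j)/4}.
\end{equation}
For $Q\in\cD_k$, choose a smooth $\chi_Q$ with $\one_{3Q}\leqslant\chi_Q\leqslant\one_{5Q}$ and $[\chi_Q]_k\lesssim1$. Define
\[
G_k=\sum_{Q\in\cD_k}\lambda^1_Q\chi_Q,\qquad G_{j,k}=\sum_{Q\in\mathcal A_{j,k}}\lambda^1_Q\chi_Q,\qquad V_{j,k}=\sum_{j<l<k}G_{j,l},
\]
where $k=\infty$ is allowed in $V_{j,k}$. We have $G_k\leqslant5^n$ and $0\leqslant G_l-G_{j,l}\leqslant5^n2^{-\varepsilon(l-j)}$. Therefore
\begin{equation}\label{eq:V}
\sum_{j<l<k}G_l-C\leqslant V_{j,k}\leqslant5^n(k-j),
\end{equation}
with $C$ depending only on $n$ and $\varepsilon$.

Define $\beta\in(0,1)$ by $e^{5^n\beta}=2^{\delta/4}$, write $w=\beta(z-\theta)$, and set
\[
f_j(z)=\sum_{Q\in\cD_j}(\lambda_Q^0)^{1-z}(\lambda_Q^1)^za_Q,\qquad f(z)=\sum_jf_j(z)\,e^{-wV_{j,\infty}} .
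\]
Then $f(\theta)=u$. The function $f$ is entire with values in the space of $\rC^M$ functions supported in a fixed ball, which embeds into $X_0\cap Y_1$. It grows at most polynomially in the strip. Thus $e^{(z-\theta)^2}f\in\rF(X_0,Y_1)$, and it suffices to prove
\begin{equation}\label{eq:lines}
\|f(it)\|_{X_0}+\|f(1+it)\|_{Y_1}\lesssim(1+|t|)^{2M}.
\end{equation}

Telescoping in $k$ gives
\[
f=\sum_jf_j+\sum_kh_k,\qquad h_k=\sum_{j<k}f_j\,e^{-wV_{j,k}}\big(e^{-wG_{j,k}}-1\big).
\]
By \eqref{eq:synth}, $\|\sum_jf_j(\nu+it)\|_{X_\nu}\lesssim1$. Next, $[G_{j,k}]_k\lesssim1$, and $|\partial^\alpha V_{j,k}|\lesssim\sum_{l<k}2^{l|\alpha|}\lesssim2^{k|\alpha|}$ for $1\leqslant|\alpha|\leqslant M$. The product and chain rules then give, in the strip,
\begin{equation}\label{eq:h}
[h_k]_k\lesssim(1+|z|)^{2M}\sum_{j<k}[f_j]_j\ e^{-(\operatorname{Re}w)V_{j,k}}\sum_{Q\in\mathcal A_{j,k}}\lambda^1_Q\one_{5Q}.
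\end{equation}

\textbf{Step 2: The line $z=1+it$.} Here $[f_j]_j\leqslant G_j$ and $\operatorname{Re}w=b:=\beta(1-\theta)>0$. Fix $x$ and $k\leqslant\infty$, and put $T_j=\sum_{j<l<k}G_l(x)$. The intervals $[T_j,T_j+G_j(x))$, $j<k$, are disjoint and have length at most $5^n$. By \eqref{eq:V},
\[
\sum_{j<k}G_j(x)e^{-bV_{j,k}(x)}\lesssim\sum_{j<k}G_j(x)e^{-bT_j}\lesssim\int_0^\infty e^{-br}\,\mathrm dr\lesssim1 .
\]
For $k=\infty$, this gives $\|f(1+it)\|_{\rL^\infty}\lesssim1$. For finite $k$, it turns \eqref{eq:h} into
\[
[h_k]_k\lesssim(1+|t|)^{2M}\sum_{Q\in\cD_k}\lambda^1_Q\one_{5Q}.
\]
By \eqref{eq:synth}, $\|\sum_kh_k\|_{X_1}\lesssim(1+|t|)^{2M}$.

\textbf{Step 3: The line $z=it$.} Let $c_j=2^{-j\delta}\max_{Q\in\cD_j}\lambda_Q^0$. We claim that $\|c\|_{\ell^{q_0}}\lesssim1$. For Besov spaces, this follows from $c_j\leqslant2^{js_0}\|\lambda^0_{(j)}\|_{\rL^{p_0}}$. For Sobolev spaces, the function $\sup_j2^{js_0}\lambda^0_{(j)}$ has $\rL^{p_0}$-norm at most $1$, and its decreasing rearrangement is at least $2^{jn/p_0}c_j$ on $(2^{-(j+1)n},2^{-jn})$. Integrating over these intervals proves the claim, since $q_0=p_0$.

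On this line, $[f_j]_j\lesssim2^{j\delta}c_j$, and $e^{-(\operatorname{Re}w)V_{j,k}}\leqslant2^{\delta(k-j)/4}$ by \eqref{eq:V}. We integrate \eqref{eq:h}, using \eqref{eq:count} and $\lambda_Q^1\leqslant1$:
\[
2^{k(n-\delta)}\big\|[h_k]_k\big\|_{\rL^1}\lesssim(1+|t|)^{2M}\sum_{j<k}2^{-\delta(k-j)/2}c_j .
\]
Since $0<n-\delta<M$, \eqref{eq:JF} and \eqref{eq:synth} yield
\[
\Big\|\sum_kh_k\Big\|_{X_0}\lesssim\Big\|\sum_kh_k\Big\|_{\dB^{n-\delta}_{1,q_0}}\lesssim(1+|t|)^{2M}.
\]
This proves \eqref{eq:lines}, and so the proposition when $s_0>0$.

\textbf{Step 4: Arbitrary $s_0$.} Since $s_1=n/p_1>0$, we can choose $\theta<\tau<\tau'<1$ such that $X_\tau$ has positive regularity. The spaces $X_0,X_\tau,X_{\tau'}$ are complete. By Lemma~\ref{lem:dense} and the case already proved,
\[
X_\tau=[X_0,X_{\tau'}]_{\tau/\tau'},\qquad X_{\tau'}=[X_\tau,Y_1]_{(\tau'-\tau)/(1-\tau)} .
\]
The space $X_0\cap Y_1$ is contained in $X_\tau$ and $X_{\tau'}$ by Lemma~\ref{lem:dense}. It is dense in both, as it contains $\cS_0$. Wolff's theorem gives $[X_0,Y_1]_\tau=X_\tau$. By reiteration, $[X_0,Y_1]_\theta=[X_0,X_\tau]_{\theta/\tau}=X_\theta$.
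\end{proof}

\subsection{Two supercritical endpoints}

Here we use a stopping-time decomposition of Calder\'on--Zygmund type. It rewrites a bounded function as a sum whose boundedness no longer relies on cancellation between scales.

\begin{lemma}\label{lem:CZ}
Let $X$ be a homogeneous Sobolev or Besov space with $p<\infty$ and $n/p<s<M$. Let $u\in X$ have finitely many non-zero blocks $\D_ju$, and $\|u\|_X+\|u\|_{\rL^\infty}\leqslant1$. Then $u=\sum\lambda_Qa_Q$, with atoms from finitely many generations, where
\[
\|\lambda\|_{\XX}\lesssim1,\qquad\sup_Q\lambda_Q\lesssim1,\qquad\sup_x\sum_Q|\lambda_Qa_Q(x)|^\eta\lesssim_\eta1\quad\text{for every }\eta>0 .
\]
The constants do not depend on $u$.
\end{lemma}

\begin{proof}
\textbf{Step 1: The decomposition.} Let $\varepsilon=\sigma/3$ and
\[
A_j=\{x\mid|\D_ku(x)|>2^{-\varepsilon(k-j)}\text{ for some }k\geqslant j\}.
\]
These sets decrease with $j$, and are empty for large $j$. Choose smooth functions $0\leqslant\zeta_j\leqslant1$ with $[\zeta_j]_j\lesssim1$, equal to $1$ where $\dist(\cdot,A_j)\leqslant2^{-j}$, and supported where $\dist(\cdot,A_j)<2^{1-j}$. Then $\zeta_j=1$ on the support of $\zeta_{j+1}$. Hence, at each point, at most two of the differences $\zeta_j-\zeta_{j+1}$ are non-zero.

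Summation by parts gives the finite sum
\[
u=\sum_jg_j,\qquad g_j=(1-\zeta_j)\D_ju+(\zeta_j-\zeta_{j+1})\dS_{j+1}u .
\]
We split it into atoms by \eqref{eq:split}. Since $\|u\|_{\rL^\infty}\leqslant1$, we have $[\D_ju]_j+[\dS_{j+1}u]_j\lesssim1$, so $\lambda_Q\lesssim1$.

\textbf{Step 2: The pointwise bound.} Fix $x$, and let $j_0$ be the smallest index with $(1-\zeta_{j_0}(x))\D_{j_0}u(x)\neq0$, if there is one. Then $x\notin A_{j_0}$, so $|\D_ku(x)|\leqslant2^{-\varepsilon(k-j_0)}$ for all $k\geqslant j_0$. The second term of $g_j(x)$ is bounded, and is non-zero for at most two indices. Hence $\sum_j|g_j(x)|^\eta\lesssim1$. At most $3^n$ cubes of each generation contribute at $x$, so the third estimate follows.

\textbf{Step 3: The norm bound.} By \eqref{eq:Peetre},
\[
\lambda_{(j)}\lesssim u_j^*+\one_{E_j},\qquad E_j=\{\dist(\cdot,A_j)<C_n2^{-j}\}.
\]
In view of \eqref{eq:Peetre2}, it remains to bound $\|(\one_{E_j})\|_{\XX}$. Put $a=n/p+\varepsilon$. If $x\in E_j$, there are $k\geqslant j$ and $y$ with $|x-y|<C_n2^{-j}$ and $|\D_ku(y)|>2^{-\varepsilon(k-j)}$. Thus $u^*_{k,a}(x)\gtrsim2^{-(a+\varepsilon)(k-j)}$. Since $s-a-\varepsilon=\varepsilon$,
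\[
2^{js}\one_{E_j}\lesssim\sup_{k\geqslant j}\ 2^{-\varepsilon(k-j)}\,2^{ks}u^*_{k,a}.
\]
As $a>n/p$, \eqref{eq:Peetre} gives $\|u^*_{k,a}\|_{\rL^p}\lesssim\|\D_ku\|_{\rL^p}$. For Besov spaces, we conclude by Young's inequality for sequences. For Sobolev spaces, a geometric sum is controlled by its largest term, so
\[
\Big(\sum_j2^{2js}\one_{E_j}\Big)^{1/2}\lesssim\sup_j2^{js}\one_{E_j}\lesssim\sup_k2^{ks}u^*_{k,a}\lesssim\Big(\mathcal M\big[\sup_k|2^{ks}\D_ku|^{n/a}\big]\Big)^{a/n}.
\]
The right-hand side has $\rL^p$-norm $\lesssim\|u\|_X$, again because $a>n/p$.
\end{proof}

\begin{proposition}\label{prop:super}
If \textup{(II)} holds, then $[X_0\cap\rC^0_0,X_1\cap\rC^0_0]_\theta=X_\theta\cap\rC^0_0$.
\end{proposition}

\begin{proof}
The embedding $[Y_0,Y_1]_\theta\hookrightarrow Y_\theta$ follows from Lemma~\ref{lem:dense} and $Y_\nu\hookrightarrow\rC^0_0$. For the converse, note that $sp=s_0p_0>n$, and that functions with finitely many non-zero blocks are dense in $Y_\theta$.

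Let $u$ be such a function with $\|u\|_{Y_\theta}\leqslant1$. Decompose it by Lemma~\ref{lem:CZ}. Lemma~\ref{lem:fact}, applied to a constant multiple of $\lambda$, gives a factorization with $\|\lambda^\nu\|_{\XX_\nu}\lesssim1$ and $\lambda_Q^\nu\lesssim(\lambda_Q)^\eta$. Set
\[
f(z)=\sum_Q(\lambda_Q^0)^{1-z}(\lambda_Q^1)^za_Q .
\]
There are finitely many generations, and $\lambda^\nu$ belongs to $\ell^{p_\nu}$ in each of them. The series therefore converges in the Banach space $\rF(Y_0,Y_1)$. We have $f(\theta)=u$, and $\|f(\nu+it)\|_{X_\nu}\lesssim1$ by \eqref{eq:synth}. Finally, since $|a_Q|\leqslant1$ and $\eta\leqslant1$,
\[
|f(\nu+it)|\lesssim\sum_Q(\lambda_Q)^\eta|a_Q|\leqslant\sum_Q|\lambda_Qa_Q|^\eta\lesssim1 .
\]
Thus $\|u\|_{[Y_0,Y_1]_\theta}\lesssim1$, and we conclude by density.
\end{proof}

\subsection{Failure in all remaining cases}

For $f\in\rF(X_0,X_1)$, the low frequencies of each $f(\nu+it)$ are bounded, though not uniformly in $t$. This qualitative information already improves the three lines estimate.

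\begin{lemma}\label{lem:obst}
Let $R_m\to\infty$ and $\gamma_0,\gamma_1\in\R$. Let $\Lambda_m\in\cS_0$ be bounded in $\rL^1$, with spectrum in $B(0,3/4)$, and such that $|\langle w,\Lambda_m\rangle|\lesssim R_m^{\gamma_\nu}\|w\|_{X_\nu}$ for $\nu=0,1$. Then every $u\in[X_0,X_1]_\theta$ satisfies
\[
\limsup_{m\to\infty}\frac{\log|\langle u,\Lambda_m\rangle|}{\log R_m}\leqslant\gamma^-:=(1-\theta)\min(\gamma_0,0)+\theta\min(\gamma_1,0).
\]
\end{lemma}

\begin{proof}
Let $u=f(\theta)$ and $F_m(z)=\langle f(z),\Lambda_m\rangle$. This function is bounded and continuous on the strip, and holomorphic inside. By subharmonicity,
\[
\log|F_m(\theta)|\leqslant\sum_{\nu=0,1}\int_\R\log|F_m(\nu+it)|\,\mathrm d\pi_\nu(t),
\]
where the harmonic measures $\pi_0,\pi_1$ have masses $1-\theta$ and $\theta$. We have $|F_m(\nu+it)|\lesssim R_m^{\gamma_\nu}$ uniformly in $t$. For each fixed $t$, we also have $\sup_m|F_m(\nu+it)|\lesssim\|\dS_0f(\nu+it)\|_{\rL^\infty}<\infty$. Divide by $\log R_m$ and apply the reverse Fatou lemma.
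\end{proof}

\begin{lemma}\label{lem:test}
Assume that neither \textup{(I)} nor \textup{(II)} holds. Then there are $R_m,\gamma_\nu,\Lambda_m$ as in Lemma~\ref{lem:obst}, with $\max(\gamma_0,\gamma_1)>0$, and there are $v_m\in\cS_0$ such that
\[
\|v_m\|_{Y_\theta}\lesssim1,\qquad|\langle v_m,\Lambda_m\rangle|\gtrsim R_m^{\gamma},\qquad\gamma:=(1-\theta)\gamma_0+\theta\gamma_1 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: A family of test functions.} Fix $g\in\cS$ with $g(0)=1$ and spectrum in $\{4/3<|\xi|<3/2\}$. Then $g(2^j\cdot)$ is fixed by $\D_j$ and annihilated by the other blocks. Take disjoint sets $I_1,\dots,I_K\subset\{j\leqslant-2\}$, each made of $\ell$ consecutive integers. Take positive integers $N_1,\dots,N_K$ and points $x_{k,\mu}$, $1\leqslant\mu\leqslant N_k$. Define $v,\Lambda\in\cS_0$ by
\[
v(x)=\frac1\ell\sum_{k,\mu}\sum_{j\in I_k}g\big(2^j(x-x_{k,\mu})\big),\qquad
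\langle w,\Lambda\rangle=\frac1K\sum_{k,\mu}\frac1{N_k}\sum_{j\in I_k}\D_jw(x_{k,\mu}).
\]
The spectrum of $\Lambda$ lies in $B(0,3/4)$. The sums $\sum_{j\in I_k}\D_j$ telescope, so $\|\Lambda\|_{\rL^1}\lesssim1$.

For $j\in I_k$, put $b_j=2^{j\sigma}N_k^{1/p}$ and $b^\nu_j=2^{j\sigma_\nu}N_k^{1/p_\nu}$. We claim that, if the points are far enough apart, then
\begin{equation}\label{eq:test}
\begin{gathered}
\|v\|_{\rL^\infty}\lesssim1,\qquad|\langle v,\Lambda\rangle|\geqslant\tfrac12,\\
\|v\|_{X_\theta}\lesssim\ell^{-1}\|b\|_{\ell^q},\qquad|\langle w,\Lambda\rangle|\lesssim K^{-1}\|1/b^\nu\|_{\ell^{q_\nu'}}\|w\|_{X_\nu}.
\end{gathered}
\end{equation}
The sequence norms are taken over $\bigcup_kI_k$, and the constants do not depend on the parameters. For Sobolev spaces, we claim this only when $K=\ell=1$ or when all $N_k=1$.

Let the mutual distances of the points tend to infinity. Then $\limsup\|v\|_{\rL^\infty}\leqslant\|g\|_{\rL^\infty}$, and for $j\in I_k$ and $1\leqslant r<\infty$,
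\[
\D_jv(x_{k,\mu})\to\ell^{-1},\qquad\|\D_jv\|_{\rL^r}\to\ell^{-1}N_k^{1/r}2^{-jn/r}\|g\|_{\rL^r}.
\]
Moreover, $|\D_jw(x_{k,\mu})|\lesssim w_j^*$ on $B(x_{k,\mu},2^{-j})$. Once these balls are disjoint, H\"older's inequality and \eqref{eq:Peetre} give
\[
\frac1{N_k}\sum_\mu|\D_jw(x_{k,\mu})|\lesssim N_k^{-1/p_\nu}2^{jn/p_\nu}\|\D_jw\|_{\rL^{p_\nu}}=\frac{2^{js_\nu}\|\D_jw\|_{\rL^{p_\nu}}}{b_j^\nu}.
\]
This proves \eqref{eq:test} for Besov spaces. For Sobolev spaces with $K=\ell=1$, use $\dB^s_{p,1}\hookrightarrow\dH^{s,p}\hookrightarrow\dB^s_{p,\infty}$. If all $N_k=1$, the same computations bound $v$ in $\dB^{\sigma+n}_{1,q}$ and $\Lambda$ on $\dB^{\sigma_\nu}_{\infty,q_\nu}$, and \eqref{eq:JF} applies.

\textbf{Step 2: Choice of the parameters.} If $\sigma>0$, the failure of (II) puts us in Case 2 or 3 below. If $\sigma\leqslant0$, the failure of (I) means either that we are in Case 1, or that $\sigma_0=\sigma_1=0$ and $q>1$. The triples being distinct, the latter leads to Case 4 or 5. Cases 3 and 5 do not occur for Sobolev spaces.

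We take $\Lambda_m=\Lambda$, and $v_m=v$ except in Case 1. The exponents $\gamma_\nu$ are read from \eqref{eq:test}.
\begin{enumerate}[label=\textit{Case \arabic*.},leftmargin=*]
\item $\sigma\leqslant0<\max(\sigma_0,\sigma_1)$. Take $K=\ell=N_1=1$, $I_1=\{-m\}$, $R_m=2^m$ and $v_m=R_m^\sigma v$. Then $\gamma_\nu=\sigma_\nu$, $\gamma=\sigma$, and the conclusion holds.
\item $\sigma>0$ and $\sigma_0p_0\neq\sigma_1p_1$. Take $K=\ell=1$, $I_1=\{-m\}$, $R_m=2^m$ and $N_1=\lceil R_m^{\sigma p}\rceil$. Then $\gamma_\nu=\sigma_\nu-\sigma p/p_\nu$.
\item $\sigma_0p_0=\sigma_1p_1>0$ and $p_0/q_0\neq p_1/q_1$. Take $K=R_m=m$, $\ell=1$, $I_k=\{j_k\}$ and $N_k=\lceil m^{-p/q}2^{-j_k\sigma p}\rceil$. Here the $j_k$ are distinct, and so negative that the numbers being rounded are at least $1$. Since $\sigma_\nu p_\nu=\sigma p$, we have $b^\nu_j\sim m^{-p/(qp_\nu)}$, and $\gamma_\nu=p/(qp_\nu)-1/q_\nu$.
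\item $\sigma_0=\sigma_1=0$ and $q_0\neq q_1$. Take $\ell=R_m=m$, $K=\lceil m^{q-1}\rceil$ and all $N_k=1$. Then $\gamma_\nu=1-q/q_\nu$.
\item $\sigma_0=\sigma_1=0$, $q_0=q_1>1$ and $p_0\neq p_1$. Take $\ell=R_m=m$, $K=1$ and $N_1=\lceil m^{p/q'}\rceil$. Then $\gamma_\nu=(1-p/p_\nu)/q'$.
\end{enumerate}
In Cases 2 to 5, we have $\ell^{-1}\|b\|_{\ell^q}\sim1$ and $\gamma=0$. The hypothesis of each case excludes $\gamma_0=\gamma_1=0$, so one of these two numbers is positive.
\end{proof}

The next statement includes an operator $P$, which will be needed on domains. Write $\tau_tv=v(\cdot-te_n)$.

\begin{proposition}\label{prop:fail}
Assume that neither \textup{(I)} nor \textup{(II)} holds. Let $P$ be a bounded operator on $X_\theta$ such that
\begin{equation}\label{eq:P}
\langle P\tau_tv,\tau_t\Lambda\rangle\xrightarrow[t\to+\infty]{}\langle v,\Lambda\rangle\qquad\text{for all }v,\Lambda\in\cS_0 .
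\end{equation}
Then $P(X_\theta)\not\subset[X_0,X_1]_\theta$.
\end{proposition}

\begin{proof}
Take $v_m,\Lambda_m$ from Lemma~\ref{lem:test}. After translating each pair, \eqref{eq:P} gives $|\langle Pv_m,\Lambda_m\rangle|\gtrsim R_m^\gamma$. Since $\max(\gamma_0,\gamma_1)>0$, we can choose $\gamma'\in(\gamma^-,\gamma)$. The functionals $u\mapsto R_m^{-\gamma'}\langle Pu,\Lambda_m\rangle$ are continuous on the Banach space $Y_\theta$, and their norms tend to infinity. By the uniform boundedness principle, they are unbounded at some $u\in Y_\theta$. Lemma~\ref{lem:obst} shows that $Pu\notin[X_0,X_1]_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex} on $\R^n$]
Lemma~\ref{lem:dense} gives the first assertion, and the identity for complete endpoints. Suppose that (I) holds and that one endpoint, say $X_1$, is not complete. Then $\sigma_1=0$ and $q_1>1$. Hence $q>1$, and \eqref{C} forces $\sigma_0<0$. By Proposition~\ref{prop:crit}, $X_\theta=[X_0,Y_1]_\theta\subset[X_0,X_1]_\theta$.

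If (II) holds, then $X_\theta=Y_\theta$ as sets, and Proposition~\ref{prop:super} gives $X_\theta\subset[X_0,X_1]_\theta$. In all other cases, apply Proposition~\ref{prop:fail} with $P=\mathrm I$.
\end{proof}

\section{Function spaces on the half-space and on special Lipschitz domains}

\subsection{The extension operator}

We use a homogeneous version of Rychkov's formula \cite{Ryc99}. The norm estimates follow his method. The additional point is the uniform convergence of the low frequencies, which may fail to be absolute when \eqref{C} does not hold.

Choose $A\geqslant1$ larger than the Lipschitz constant of $\Omega$, and let $\mathcal K=\{y\mid y_n\geqslant A|y'|\}$. Then $\Omega+\mathcal K\subset\Omega$. By \cite[proof of Theorem~4.1]{Ryc99}, there is $\Phi\in\cS$ supported in $-\mathcal K$, with $\int\Phi=1$ and $\int x^\alpha\Phi=0$ for all $\alpha\neq0$. Put $\Phi_j=2^{jn}\Phi(2^j\cdot)$ and
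\begin{align*}
\varphi_j&=\Phi_{j+1}-\Phi_j,\qquad\qquad\Gamma_j=3\Phi_j*\Phi_j-2\Phi_j*\Phi_j*\Phi_j,\\
\psi_j&=3(\Phi_{j+1}+\Phi_j)-2(\Phi_{j+1}*\Phi_{j+1}+\Phi_{j+1}*\Phi_j+\Phi_j*\Phi_j).
\end{align*}
These functions are supported in $-\mathcal K$. All moments of $\varphi_j$ and $\psi_j$ vanish, $\int\Gamma_j=1$, and
\begin{equation}\label{eq:tele}
\psi_j*\varphi_j=\Gamma_{j+1}-\Gamma_j .
\end{equation}
The Fourier transforms of $\varphi_0$ and $\psi_0$ vanish to infinite order at $0$ and at infinity. Hence, for every $L$,
\begin{equation}\label{eq:orth}
\int\big(|\D_k\varphi_j|+|\D_k\psi_j|\big)(y)\,\big(1+(2^j+2^k)|y|\big)^{n+1}\,\mathrm dy\lesssim_L2^{-L|j-k|}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ext}\,\textup{(i)}]
Let $u=U|_\Omega$ with $U\in\cB'_h(\R^n)$, and set
\[
\cE u=\sum_{j\in\mathbb Z}T_j,\qquad T_j=\psi_j*\big(\one_\Omega\cdot(\varphi_j*U)\big).
\]
For $x\in\Omega$, the set $x+\mathcal K$ lies at positive distance from the complement of $\Omega$. So $\Phi_j*U(x)$ depends only on $u$, and the same is true of $T_j$.

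\textbf{Step 1: A uniform bound for partial sums.} Let $\varepsilon_j=\sup_{\overline\Omega}|\Phi_j*U|$. Choose $N\geqslant0$ with $\|\dS_kU\|_{\rL^\infty}\lesssim2^{kN}$ for $k\geqslant0$. We have
\[
\Phi_j*U=\Phi_j*\dS_jU+\sum_{k\geqslant j}(\widetilde\Delta_k\Phi_j)*\D_kU,\qquad\text{so}\qquad
\varepsilon_j\lesssim\sum_{m\geqslant0}2^{-(N+1)m}\|\dS_{j+m}U\|_{\rL^\infty}.
\]
Thus $\varepsilon_j\lesssim2^{jN}$ for $j\geqslant0$, and $\varepsilon_j\to0$ as $j\to-\infty$ by dominated convergence. We claim that
\begin{equation}\label{eq:partial}
\Big\|\sum_{J\leqslant j<J'}T_j\Big\|_{\rL^\infty(\R^n)}\lesssim\varepsilon:=\max_{J\leqslant j\leqslant J'}\varepsilon_j .
\end{equation}
On $\overline\Omega$, the supports and \eqref{eq:tele} show that the sum equals $\Gamma_{J'}*U-\Gamma_J*U$. Writing $\Gamma_j*U=(3\Phi_j-2\Phi_j*\Phi_j)*(\Phi_j*U)$, we see that $|\Gamma_j*U|\lesssim\varepsilon_j$ there.

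For $x\notin\overline\Omega$, let $\bar x$ be a nearest point of $\overline\Omega$, and $d=|x-\bar x|$. The decay of $\psi_j$ and the bound $\|\nabla\psi_j\|_{\rL^1}\lesssim2^j$ give, for $J\leqslant j<J'$,
\[
|T_j(x)|\lesssim(2^jd)^{-1}\varepsilon,\qquad|T_j(x)-T_j(\bar x)|\lesssim2^jd\,\varepsilon .
\]
Use the first estimate when $2^jd>1$ and the second when $2^jd\leqslant1$. What remains is the sum of the $T_j(\bar x)$ over an interval of indices, which was bounded above. This proves \eqref{eq:partial}.

\textbf{Step 2: Convergence.} Since $\int\psi_j=0$, we have $\|\dS_k\psi_j\|_{\rL^1}\to0$ as $k\to-\infty$. Hence each $T_j$ belongs to $\rL^\infty\cap\cS'_h$, which is a closed subspace of $\rL^\infty$. By \eqref{eq:partial}, $\sum_{j<0}T_j$ converges in this space. By \eqref{eq:orth}, $\sum_{j\geqslant0}T_j$ converges absolutely in the Banach space $\dB^{-N-1}_{\infty,1}$. Therefore $\cE u\in\cB'_h(\R^n)$.

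On $\Omega$, the partial sums $\Gamma_{J'}*U-\Gamma_J*U$ tend to $u$ as distributions, so $\cE u$ extends $u$. The $\rL^\infty$ estimate follows from \eqref{eq:partial} and $\varepsilon_j\lesssim\|u\|_{\rL^\infty(\Omega)}$.

\textbf{Step 3: Homogeneous estimates.} Let $U\in X$. We have $\varphi_j*U=\sum_l(\widetilde\Delta_l\varphi_j)*\D_lU$. By \eqref{eq:orth}, for all $x,y$ and $L$,
\[
|\varphi_j*U(y)|\lesssim(1+2^j|x-y|)^{n+1}\sum_l2^{-L|j-l|}U_l^*(x).
\]
Applying \eqref{eq:orth} again and summing over $j$, we obtain $|\D_k\cE u|\lesssim\sum_l2^{-L|k-l|}U_l^*$ for every $L$. For $L>|s|$, \eqref{eq:Peetre2} gives $\|\cE u\|_X\lesssim\|U\|_X$. It remains to take the infimum over all extensions $U$.
\end{proof}

\subsection{Interpolation}

The set $\Omega_-=\R^n\setminus\overline\Omega$ is a reflected special Lipschitz domain; let $\cE_-$ be its extension operator. The operator $\mathcal P_0U=U-\cE_-(U|_{\Omega_-})$ is a bounded projection of every $X$ onto $\widetilde X(\Omega)$.

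Let $Z$ stand for $X(\Omega)$ or for $\widetilde X(\Omega)$. In both cases there are bounded maps
\[
\iota:Z\to X,\qquad\rho:X\to Z,\qquad\rho\iota=\mathrm I,
\]
whose formulas do not depend on $X$. They are $\cE$ and the restriction in the first case, and the inclusion and $\mathcal P_0$ in the second. Consequently, a real or complex interpolation space of $(Z_0,Z_1)$ is the image under $\rho$ of the corresponding space of $(X_0,X_1)$, and the norm of $u$ in the former is equivalent to the norm of $\iota u$ in the latter.

\begin{proof}[Proof of Theorem~\ref{thm:ext}\,\textup{(ii)}]
It suffices to know that $(X_0,X_1)_{\theta,q}=\dB^s_{p,q}$ on $\R^n$, a result of \cite{Gau23}. We recall the short argument. Assume $s_0<s_1$, let $u\in\cS'_h$, and put $d_j(t)=\min(2^{js_0},t2^{js_1})\|\D_ju\|_{\rL^p}$. Then
\[
\sup_jd_j(t)\lesssim K(t,u,X_0,X_1)\lesssim\sum_jd_j(t).
\]
The first inequality follows from $X_\nu\hookrightarrow\dB^{s_\nu}_{p,\infty}$. For the second, choose $J$ with $t2^{J(s_1-s_0)}\sim1$, and write $u=(u-\dS_Ju)+\dS_Ju$. Both terms lie in $\cS'_h$, and $\dB^{s_\nu}_{p,1}\hookrightarrow X_\nu$. Taking $t=2^{-J(s_1-s_0)}$, $J\in\mathbb Z$, we conclude by Young's inequality for sequences.
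\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex} on $\Omega$]
The density, the equivalence of norms and the sufficiency of (I) or (II) transfer through $\iota$ and $\rho$. Conversely, if $[Z_0,Z_1]_\theta=Z_\theta$, then $P=\iota\rho$ maps $X_\theta$ into $[X_0,X_1]_\theta$. By Proposition~\ref{prop:fail}, it remains to check \eqref{eq:P}.

If $Z=X(\Omega)$, the function $P\tau_tv-\tau_tv$ vanishes on $\Omega$ and is bounded uniformly in $t$, while $\|\tau_t\Lambda\|_{\rL^1(\Omega_-)}\to0$. If $Z=\widetilde X(\Omega)$, then $\|P\tau_tv-\tau_tv\|_{\rL^\infty}\lesssim\|\tau_tv\|_{\rL^\infty(\Omega_-)}\to0$. In both cases \eqref{eq:P} follows.
\end{proof}

\subsection{Final remarks}

The space $\cS'_h$ contains unbounded functions such as $x_1e^{ix_n}$, which belong to no Sobolev or Besov space. Such functions are the reason for the class $\cB'_h$ in Theorem~\ref{thm:ext}.

\begin{proposition}\label{prop:nogo}
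Let $n\geqslant2$. There is no linear extension operator $E:\cS'_h(\R^n)|_{\R^n_+}\to\cS'_h(\R^n)$ that is bounded from $\rL^2(\R^n_+)$ to $\rL^2(\R^n)$ and such that $P:U\mapsto E(U|_{\R^n_+})$ is sequentially continuous for the topology of $\cS'$.
\end{proposition}

\begin{proof}
Suppose that $E$ exists. Let $W\subset\cS'_h$ be the Banach space of continuous functions $U$ with $\widehat U=0$ on $B(0,1)$ and $\|U\|_W=\sup_x(1+|x|)^{-1}|U(x)|<\infty$. The closed, absolutely convex sets $\{U\in W\mid\|\dS_{-m}PU\|_{\rL^\infty}\leqslant1\}$, $m\in\mathbb N$, cover $W$. By Baire's theorem, there is $m$ such that $\|\dS_{-m}PU\|_{\rL^\infty}\lesssim\|U\|_W$.

Let $g\in\cS\setminus\{0\}$ have spectrum in $\{|\xi'|<2^{-m-1},\ \xi_n>2\}$, and set
\[
G_k=\big(P[g(\cdot-ke_1)]\big)(\cdot+ke_1).
\]
Then $G_k=g$ on $\R^n_+$, and $\|G_k\|_{\rL^2}\leqslant C\|g\|_{\rL^2(\R^n_+)}$, where $C$ is the norm of $E$. Since $\|g(\cdot-ke_1)\|_W\to0$, we have $\dS_{-m}G_k\to0$ uniformly.

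Let $G$ be a weak limit point of $(G_k)$ in $\rL^2$. Then $G-g$ is supported in $\{x_n\leqslant0\}$, and its Fourier transform vanishes on $B(0,3\cdot2^{-m-2})$. For almost every $|\xi'|<2^{-m-1}$, the function $(\widehat G-\widehat g)(\xi',\cdot)$ belongs to the Hardy space $H^2$ of a half-plane and vanishes on an interval, so it is zero. Hence $\widehat G=\widehat g$ on the spectrum of $g$, and
\[
\|g\|_{\rL^2(\R^n)}\leqslant\|G\|_{\rL^2(\R^n)}\leqslant C\|g\|_{\rL^2(\R^n_+)}.
\]
Applying this to $g(\cdot+te_n)$ and letting $t\to+\infty$ gives a contradiction.
\end{proof}

Theorem~\ref{thm:complex} covers all the exponents allowed in the complex part of \cite[Theorem~2.6]{Gau24}. It does not cover Besov couples with $p_0=\infty$, $p_1=\infty$ or $q_0=q_1=\infty$, and we make no claim about the complex method in those cases. In particular, the counting argument \eqref{eq:count} requires $p_1<\infty$.

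\end{document}
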